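# Virasoro correlation functions in every genus: a closed graph formula and the exact free parameters of the (2, 2r+3) minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitner showed that the Virasoro $N$-point functions on a hyperelliptic Riemann surface are given recursively by a graph sum, up to finitely many undetermined parameters. We give a non-recursive graph formula on every compact Riemann surface of genus $g\ge2$. For every minimal model of type $(2,2r+3)$ we determine exactly which parameters are free at each order $N$, and count them in closed form. The last free parameter occurs at $N=rg$. The null-vector equations of higher order never constrain the functions of lower order. This property fails for every other minimal model.

## 1. Known results and what is new

Leitner [L] expands the $N$-point function of the Virasoro field $T$ on a hyperelliptic curve over oriented graphs; see also Hurley–Tuite [HT] for genus at most one. Her expansion has polynomial remainders, which must be corrected at infinity order by order. It leaves parameters that the method cannot determine in general. She studies these parameters for the $(2,5)$ model with $g=2$ and $N\le3$.

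The strongest other results that I know are the following.

* Gilroy–Tuite [GT] for $g=2$, and Tuite–Welby [TW] for general $g$, write the $N$-point function as a graph sum of differential operators applied to the partition function. The operators differentiate in $3g-3$ entries of the period matrix. Such entries are not local coordinates at hyperelliptic curves of genus $g\ge3$. These formulas do not say which derivatives are independent in a given model.
* Leitner–Nahm [LN] and Leitner [L2] obtain differential equations for the $(2,5)$ model on hyperelliptic curves, and study the five solutions in genus two.
* The factorization theorem of Damiolini–Gibney–Tarasca [DGT] gives the *total* number of parameters, namely the Verlinde number. It does not say in which correlation functions they occur.
* In genus zero, Feigin–Frenkel [FF] show for the $(2,2r+3)$ models that the leading term of the null vector gives an exact bound for coinvariants. They note that other models need further relations. Van Ekeren–Heluani [EH] study this dichotomy ("classical freeness") and apply it in genus one.

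The main new results are Theorems B and C below. To my knowledge, they give the first order-by-order determination of the parameters in arbitrary genus, even for the $(2,5)$ model.

Theorem A replaces Leitner's recursion by a closed formula without correction terms. For non-hyperelliptic curves it is essentially a pointwise form of [TW]. Its new ingredient is a Prym kernel that covers the hyperelliptic curves.

The strategy of matching an upper bound with a Verlinde number comes from [FF]. Symmetric forms vanishing on diagonals were used for affine algebras by Feigin and Stoyanovsky [FS]. The main geometric input is Thaddeus's work on stable pairs [T].

## 2. Statements

Let $X$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$, and put $H=H^0(X,K^2)$. We identify the symmetric tensors $S^NH$ with the symmetric holomorphic sections of $(K^2)^{\boxtimes N}$ on $X^N$.

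Fix a symmetric bidifferential, holomorphic off the diagonal, of the local form
$$B(z,w)=\Big(\frac1{(z-w)^2}+b(z,w)\Big)dz\,dw,\qquad b\text{ holomorphic}.$$
Since $6b(z,z)$ is a projective connection [Fay], the charts in which $b(z,z)=0$ form a projective atlas. We use these charts, so that $T$ transforms as a quadratic differential. In an arbitrary coordinate $x$, the usual field $T(x)$ is this quadratic differential plus $\frac c2b(x,x)$.

A **Virasoro system** of central charge $c$ is a sequence $G_N=\langle T(x_1)\cdots T(x_N)\rangle$, $N\ge0$, of symmetric meromorphic sections of $(K^2)^{\boxtimes N}$. They must be holomorphic off the diagonals and obey the operator product expansion: with $z_{12}=z_1-z_2$,
$$G_N(z_1,z_2,\mathbf x)-\frac{c/2}{z_{12}^4}\,G_{N-2}(\mathbf x)-\frac{G_{N-1}(z_1,\mathbf x)+G_{N-1}(z_2,\mathbf x)}{z_{12}^2}\tag{1}$$
is regular along $z_1=z_2$, away from the other diagonals.

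### The graph formula

In §3 we construct the following **kernel data** on every $X$, by explicit algebraic formulas if $X$ is hyperelliptic:

* one or two line bundles $\eta$, each with a trivialization of $\eta^2$;
* symmetric sections $B_\eta$ of $(K\eta)^{\boxtimes2}$, holomorphic off the diagonal, with leading term $(z-w)^{-2}dz\,dw$ along it;
* linear maps $H\to S^2H^0(K\eta)$, $\varphi\mapsto\varphi_\eta$, such that $\sum_\eta\varphi_\eta(x,x)=\varphi(x)$.

Let $\mathcal G_N$ be Leitner's set of oriented graphs on $\{1,\dots,N\}$. Each vertex has at most one incoming and at most one outgoing edge, and no edge joins a vertex to itself. The components are cycles and paths, an isolated vertex counting as a path. For a cycle $\sigma$ and a path $\gamma=(i_1\to\dots\to i_n)$, set
$$W_\sigma=\frac c2\prod_{(i\to j)\in\sigma}B(x_i,x_j),\qquad W_\gamma(\varphi)=\sum_\eta\varphi_\eta(x_{i_n},x_{i_1})\prod_{j=1}^{n-1}B_\eta(x_{i_j},x_{i_{j+1}}).$$
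Both are quadratic differentials in each of their variables.

**Theorem A.** *For every $X$ and $c$, the formula*
$$G_N=\sum_{\Gamma\in\mathcal G_N}\ \Big(\prod_{\text{cycles }\sigma\text{ of }\Gamma}W_\sigma\Big)\,(W_{\gamma_1}\otimes\dots\otimes W_{\gamma_k})(P_k),\tag{2}$$
*where $\gamma_1,\dots,\gamma_k$ are the paths of $\Gamma$, defines a linear bijection from sequences $(P_k)\in\prod_{k\ge0}S^kH$ to Virasoro systems. The difference $G_N-P_N$ depends only on $P_0,\dots,P_{N-1}$.*

### Minimal models

Let $2\le p<p'$ be coprime, with $(p,p')\ne(2,3)$. Put
$$c=1-\frac{6(p-p')^2}{pp'},\qquad r=\frac{(p-1)(p'-1)}2-1.$$
A **state** of the $(p,p')$ model on $X$ is a vacuum conformal block of the simple Virasoro vertex algebra of central charge $c$. We use three known facts.

**(F1)** The simple algebra is the quotient of the vacuum module by the submodule generated by a null vector $\chi=L_{-2}^{r+1}\mathbf 1+\cdots$. The omitted terms are multiples of monomials $L_{-n_1}\cdots L_{-n_k}\mathbf 1$ with all $n_i\ge2$ and $k\le r$ [W, FF].

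**(F2)** The $T$-correlation functions of a state form a Virasoro system, and they determine the state. The insertion of $L_{-n_1}\cdots L_{-n_k}\mathbf 1$ at $z$, with $m$ further fields $T$ at $\mathbf x$, is
$$\operatorname{Res}_{z_1=z}\cdots\operatorname{Res}_{z_k=z}\ \prod_{i}(z_i-z)^{1-n_i}\,G_{k+m}(z_1,\dots,z_k,\mathbf x).$$
See [Z] and [FBZ, Ch. 9–10].

**(F3)** By factorization [DGT] and the fusion rules [W], the space of states has dimension
$$v_g(p,p')=\frac12\sum_{i=1}^{p-1}\sum_{j=1}^{p'-1}\Big(\frac{pp'}{8\sin^2(\pi i/p)\,\sin^2(\pi j/p')}\Big)^{g-1}.$$

In a state, inserting $\chi$ together with $N-r-1$ fields $T$ gives zero. By (F1), (F2) and Theorem A, this **null-vector equation** has the form
$$P_N(\underbrace{z,\dots,z}_{r+1},\mathbf x)=R_N(P_0,\dots,P_{N-1})(z,\mathbf x).\tag{$*_N$}$$
Here $R_N$ is linear and is given by iterated residues of (2). For $N\le r$ we regard $(*_N)$ as the empty condition. The homogeneous equation has solution space
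$$A^r_N=\{P\in S^NH:\ P\text{ vanishes whenever }r+1\text{ of its arguments coincide}\}.$$

A priori, $(*_N)$ may be solvable only under further conditions on $P_0,\dots,P_{N-1}$. So $A^r_N$ is only an upper bound for the freedom at order $N$. Theorems B and C say exactly when this bound is attained at every order.

Write $w_{-1}=0$, and for $k\ge0$ let
$$w_k=\sum_{j=1}^{k+1}\Big(\frac{k+2}{2\sin^2(\pi j/(k+2))}\Big)^{g-1}.$$
Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(K)$.

**Theorem B.** *Let $r\ge1$ and $\ell=2r+3$. Consider the $(2,\ell)$ model on any $X$ of genus $g\ge2$.*

1. *Every solution $(P_0,\dots,P_N)$ of $(*_0),\dots,(*_N)$ extends to a state. Thus the equations can be solved successively without obstruction, and the space of free parameters at order $N$ is exactly $A^r_N$.*

2. *The number $a_N=\dim A^r_N$ depends only on $g$, $r$ and $N$. For $0\le N<r(g-1)$,*
$$a_N=[t^N]\ \Big(\frac{1-t^{r+1}}{1-t^{r+2}}\Big)^{2r(g-1)-2N}\frac{(1-\ell t^{r+1}+\ell t^{r+2}-t^\ell)^g}{(1-t)^{3g-3}(1-t^{r+1})(1-t^{r+2})}.\tag{3}$$
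*Moreover $a_{rg-k}=w_k-w_{k-1}$ for $0\le k\le r$, and $a_N=0$ for $N>rg$.*

3. *A state is determined by $G_0,\dots,G_{rg}$, and this bound is sharp. Up to a scalar, exactly one nonzero state has $G_N=0$ for all $N<rg$. Its function $G_{rg}$ is the symmetrization of*
$$\prod_{j=0}^{r-1}\Big(\det\big(\omega_a(x_{jg+b})\big)_{a,b=1}^{g}\Big)^2.$$

**Theorem C.** *In every minimal model, a state is determined by $G_0,\dots,G_{rg}$. If $p\ge3$, part 1 of Theorem B fails on every $X$ of genus $g\ge2$.*

## 3. Proof of Theorem A

### Construction of the kernel data

If $X$ is not hyperelliptic, the multiplication map $S^2H^0(K)\to H$ is onto by Max Noether's theorem. Take $\eta=\mathcal O$, $B_{\mathcal O}=B$, and any linear right inverse of this map.

Now let $X$ be $y^2=f(x)$. After a Möbius transformation we may assume $\deg f=2g+2$. For a polynomial $h=\sum h_jx^j$, put
$$\tilde h(x,x')=\tfrac12\sum_jh_j\big(x^{\lfloor j/2\rfloor}x'^{\lceil j/2\rceil}+x^{\lceil j/2\rceil}x'^{\lfloor j/2\rfloor}\big).$$
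This is symmetric and satisfies $\tilde h(x,x)=h(x)$. If $\deg h\le2e$, it has degree at most $e$ in each variable.

Given a factorization $f=f_1f_2$ into factors of even degree, choose $s_i=\sqrt{f_i(x)}$ with $s_1s_2=y$. Each $f_i$ has even order at every point of $X$. Hence the common sign ambiguity of $(s_1,s_2)$ defines a line bundle $\eta$ with $\eta^2=\mathcal O$. With primes denoting values at the second point, set
$$B_\eta=\frac{dx\,dx'}{2(x-x')^2}\Big(\frac{\tilde f_1(x,x')}{s_1s_1'}+\frac{\tilde f_2(x,x')}{s_2s_2'}\Big).$$

This has no pole at the branch points, because $dx/s_i$ is regular there. It has no pole at $x=\infty$, because $\tilde f_i/s_i$ is bounded there.

Near a general point of $x=x'$, each fraction in the bracket is $\pm1+O((x-x')^2)$, by symmetry. On the diagonal both signs are $+$. On the component $y'=-y$ the signs are opposite, so the pole cancels. Thus $B_\eta$ has the required form.

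We use two factorizations. The trivial one, $f_1=1$, gives $\eta=\mathcal O$ and the classical Klein kernel, which we may also take as $B$. The second has $\deg f_1=4$; from now on $\eta,s_1,s_2$ refer to it. Every $\varphi\in H$ is uniquely of the form
$$\varphi=(\alpha(x)+y\beta(x))\,\frac{dx^2}{y^2},\qquad\deg\alpha\le2g-2,\quad\deg\beta\le g-3.$$
Put
$$\varphi_{\mathcal O}=\tilde\alpha(x,x')\frac{dx\,dx'}{yy'},\qquad\varphi_\eta=\frac12\Big(\frac{\beta(x)}{s_2s_1'}+\frac{\beta(x')}{s_1s_2'}\Big)dx\,dx'.$$
The degree bounds show that both are holomorphic. Their restrictions to the diagonal add up to $\varphi$.

### The sum (2) is a Virasoro system

The sum is symmetric and holomorphic off the diagonals. To check (1), sort the graphs by the edges between vertices 1 and 2.

* Graphs with no such edge are regular along $z_1=z_2$.
* Graphs with both edges contribute $\frac c2B(z_1,z_2)^2G_{N-2}$. In a projective chart $b$ is symmetric and vanishes on the diagonal. So $b=O(z_{12}^2)$ and $B^2=z_{12}^{-4}+O(1)$.
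* Consider the graphs containing $1\to2$ but not $2\to1$. Contracting this edge is a bijection onto the graphs on $\{2,\dots,N\}$. The edge contributes $z_{12}^{-2}+O(z_{12}^{-1})$. At $z_1=z_2$, the remaining factors give the weight of the contracted graph. These graphs therefore contribute $z_{12}^{-2}G_{N-1}(z_2,\mathbf x)+O(z_{12}^{-1})$.
* The graphs containing $2\to1$ but not $1\to2$ contribute the same leading term.

So (1) has at most a simple pole along $z_1=z_2$. It is symmetric in $z_1,z_2$, so it has no pole.

### Bijectivity

The tensor $P_N$ enters $G_N$ only through the graph with no edges, whose term is $P_N$ itself. This gives injectivity and the last assertion of the theorem.

Let $G$ be any Virasoro system, and suppose that $P_0,\dots,P_{N-1}$ reproduce $G_0,\dots,G_{N-1}$. Let $G'$ be the system attached to $(P_0,\dots,P_{N-1},0,0,\dots)$. By (1), $G_N-G'_N$ is holomorphic outside a set of codimension two, hence everywhere. So it lies in $S^NH$, and we take it as $P_N$. Induction gives surjectivity. ∎

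## 4. The spaces $A^r_N$

In this section we prove part 2 of Theorem B and the identity
$$\sum_{N\ge0}\dim A^r_N=v_g(2,2r+3).\tag{4}$$

Regard $S^NH$ as the space of homogeneous polynomials of degree $N$ on $H^*$. For $x\in X$, let $e_x\in H^*$ be evaluation at $x$, defined up to a nonzero scalar. Let $\deg_xF$ be the degree in $t$ of $F(\xi+te_x)$, for an indeterminate $\xi$. This degree is additive in products. By polarization,
$$F\in A^r_N\iff\partial_{e_x}^{\,r+1}F=0\ \text{ for all }x\iff\deg_xF\le r\ \text{ for all }x.$$
By homogeneity, this also says that $F$ vanishes to order at least $N-r$ at every $e_x$. We allow $r=0$, and set $A^r_N=0$ if $r<0$ or $N<0$.

### 4.1. The range $N>r(g-1)$

Let $D(\xi)=\det\big(\xi(\omega_a\omega_b)\big)_{a,b}$, a polynomial of degree $g$. The matrix belonging to $e_x$ has rank one, so $\deg_xD\le1$. Also
$$D\Big(\sum_{i=1}^gt_ie_{x_i}\Big)=\det(\omega_a(x_i))^2\,t_1\cdots t_g.\tag{5}$$
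Since $K$ has no base points, for any $x_1$ we can choose $x_2,\dots,x_g$ making this determinant nonzero. Hence $\deg_xD=1$ for every $x$. Moreover $D$ is squarefree, because its restriction (5) is.

**Lemma 1.** *If $r\ge0$ and $N>r(g-1)$, then $A^r_N=D\cdot A^{r-1}_{N-g}$.*

*Proof.* By additivity of $\deg_x$, it suffices to show that $D$ divides every $F\in A^r_N$. As $D$ is squarefree, it is enough to show that $F$ vanishes wherever $D$ does.

We have $D(\xi)=0$ if and only if $\xi$ annihilates $\omega\cdot H^0(K)$ for some nonzero $\omega\in H^0(K)$. Such pairs $([\omega],\xi)$ form a vector bundle over $\mathbb PH^0(K)$. By continuity we may therefore assume that $\omega$ has simple zeros $x_1,\dots,x_{2g-2}$.

Define $e_i(\varphi)=\operatorname{Res}_{x_i}(\varphi/\omega)$, a nonzero multiple of $e_{x_i}$. The residue theorem gives $\sum e_i=0$. The common kernel of the $e_i$ is $\omega\cdot H^0(K)$, so $\xi=\sum\lambda_ie_i$ for some $\lambda_i\in\mathbb C$. Again by continuity, we may assume that the $\lambda_i$ are distinct. Consider
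$$\xi(t)=\sum_i\frac{e_i}{t-\lambda_i}=t^{-2}\xi+O(t^{-3})\qquad(t\to\infty).$$

Since $\deg_{x_i}F\le r$, the function $F(\xi(t))\prod_i(t-\lambda_i)^r$ is a polynomial in $t$. At infinity it equals
$$t^{2r(g-1)-2N}\big(F(\xi)+O(t^{-1})\big).$$
The exponent is negative, so the polynomial is zero. Hence $F(\xi)=0$. ∎

Iterating the lemma gives
$$A^r_{rg-k}=D^{r-k}A^k_{k(g-1)}\quad(0\le k\le r),\qquad A^r_N=0\quad(N>rg).\tag{6}$$

### 4.2. Results on stable pairs and bundles

Assume $g\ge3$. Then $|K^2|$ embeds $X$ in the space $\mathbb P=\mathbb P^{3g-4}$ of lines in $H^*=H^1(K^{-1})$. Let $M_1$ be the blow-up of $\mathbb P$ along $X$, with exceptional divisor $\mathsf E$. Put $\mathcal O(m,n)=\mathcal O_{\mathbb P}(m+n)(-n\mathsf E)$. The description of $A^r_N$ by orders of vanishing, and the formula for the canonical bundle of a blow-up, give
$$H^0(M_1,\mathcal O(m,n))=A^m_{m+n}\quad(m,n\ge0),\qquad\omega_{M_1}=\mathcal O(1,g-2)^{-3}.$$

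We use two results of Thaddeus, specialized to determinant $K$, of degree $d=2g-2$.

**(T1)** [T, §7, (7.8)] If $m,n\ge0$ and $h:=(2g-4)m-2n>0$, then $h^0(M_1,\mathcal O(m,n))$ is the coefficient of $t^{m+n}$ in
$$\frac{(1-t^{m+2})^{-h-1}(1-t^{m+1})^{h-1}}{(1-t)^{3g-3}}\Big(1-(2m+3)(1-t)t^{m+1}-t^{2m+3}\Big)^g.$$

**(T2)** [T, §§1, 3, 5] The last moduli space of stable pairs, $M=M_{g-2}$, is smooth and projective. It is isomorphic to $M_1$ outside subsets of codimension at least two, so the two spaces have the same line bundles and sections. Its points are isomorphism classes of pairs $(E,\phi)$, where $E$ is semistable of rank two and determinant $K$, and $0\ne\phi\in H^0(E)$. A general $\xi\in\mathbb P$ corresponds to the extension $0\to\mathcal O\to E\to K\to0$ with class $\xi$. The universal bundle has inverse determinant of cohomology $\mathcal O(1,g-2)$.

Let $U$ be the moduli space of semistable bundles of rank two and determinant $K$. We also use the following.

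**(U)** The variety $U$ is projective of dimension $3g-3$ and locally factorial [DN], and it has rational singularities [Bo]. Its Picard group is generated by the ample bundle $\mathcal L=\mathcal O(\Theta)$, where $\Theta=\{E:h^0(E)>0\}$. In families, $\mathcal L$ pulls back to the inverse determinant of cohomology, and $\omega_U=\mathcal L^{-4}$ [DN]. Finally, $h^0(U,\mathcal L^k)=w_k$ by the rank two Verlinde formula [T].

### 4.3. The case $N=r(g-1)$

This case lies just outside the range of (T1).

**Lemma 2.** *For all $k\ge0$, $\dim A^k_{k(g-1)}=w_k-w_{k-1}$.*

*Proof.* If $g=2$, then $A^k_k=S^kH$ has dimension $\binom{k+2}2$, and $w_k=\binom{k+3}3$. So assume $g\ge3$.

The divisor $\Theta$ is reduced and irreducible, since its class generates the divisor class group of $U$. By adjunction it is Gorenstein, with $\omega_\Theta=\mathcal L^{-3}|_\Theta$. Forgetting $\phi$ gives a morphism $\pi:M\to\Theta$. By (T2) and (U),
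$$\pi^*\mathcal L=\mathcal O(1,g-2),\qquad\text{and hence}\qquad\omega_M\cong\pi^*\omega_\Theta.$$

We first show that $\pi$ is birational. Let $E$ be the extension with general class $\xi$. The coboundary map $H^0(K)\to H^1(\mathcal O)$ has determinant $D(\xi)\ne0$, so $h^0(E)=1$.

A line subbundle of $E$ of degree at least $g-1$ would be $K(-Z)$, with $Z$ effective of degree at most $g-1$. Then $\xi$ would lie in the linear span of $Z$ in $\mathbb P$. These spans sweep out a set of dimension at most $2g-3<3g-4$. So $E$ is stable, and the fibre of $\pi$ over $E$ is one point. As $\dim M=\dim\Theta$, the map $\pi$ is birational.

The trace map $\pi_*\omega_M\to\omega_\Theta$ is generically an isomorphism and has torsion-free source, so it is injective. Twisting by $\omega_\Theta^{-1}$ gives an injective $\mathcal O_\Theta$-linear map
$$\tau:\pi_*\mathcal O_M\to\mathcal O_\Theta.$$
The global function $\tau(1)$ is a nonzero constant. Thus $\tau$ is an isomorphism, and so is the natural map $\mathcal O_\Theta\to\pi_*\mathcal O_M$. Therefore
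$$A^k_{k(g-1)}=H^0(M,\pi^*\mathcal L^k)=H^0(\Theta,\mathcal L^k).$$

Kodaira vanishing for varieties with rational singularities gives $H^1(U,\mathcal L^{k-1})=0$, because $\mathcal L^{k-1}=\omega_U\otimes\mathcal L^{k+3}$. The lemma now follows from the sequence $0\to\mathcal L^{k-1}\to\mathcal L^k\to\mathcal L^k|_\Theta\to0$. ∎

Put $n_0=r(g-1)$. By (6) and Lemma 2, $a_{rg-k}=w_k-w_{k-1}$ for $0\le k\le r$. Summing gives
$$\sum_{N\ge n_0}a_N=w_r.\tag{7}$$

### 4.4. The range $N<r(g-1)$

If $N\le r$, then $A^r_N=S^NH$, and the right side of (3) reduces to $[t^N](1-t)^{3-3g}=\dim S^NH$. If $r<N<n_0$, then $g\ge3$, and (3) is (T1) with $m=r$, $n=N-r$ and $h=2(n_0-N)>0$. This completes the proof of part 2 of Theorem B.

**Lemma 3.** $\displaystyle\sum_{N<n_0}a_N=v_g(2,\ell)-w_r$, *where $\ell=2r+3$.*

*Proof.* Set
$$\Pi=1-\ell t^{r+1}+\ell t^{r+2}-t^\ell,\qquad Q=\frac{\Pi}{t^r(1-t)^3},\qquad u=t\Big(\frac{1-t^{r+1}}{1-t^{r+2}}\Big)^2.$$
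We have $\Pi(1)=\Pi'(1)=\Pi''(1)=0$. So $Q$ is a Laurent polynomial, with a pole of order $r$ at $0$. Direct computation gives $Q(1/t)=Q(t)$, $u(1/t)=u(t)$, and
$$\frac{du}u=\frac{\Pi}{(1-t^{r+1})(1-t^{r+2})}\,\frac{dt}t,\qquad1-u=\frac{(1-t)(1-t^\ell)}{(1-t^{r+2})^2}.$$

Thus (3) says that
$$a_N=\operatorname{Res}_{t=0}\ Q^{g-1}u^{\,n_0-N-1}\,du\qquad(0\le N<n_0).\tag{8}$$
The form $Q^{g-1}u^{n_0}du/(1-u)$ is regular at $0$. Summing the geometric series therefore gives
$$\sum_{N<n_0}a_N=-\operatorname{Res}_{t=0}\ Q^{g-1}\,d\log(1-u).$$

As in Zagier's calculation in [T, §7], invariance under $t\mapsto1/t$ makes the residues at $0$ and $\infty$ equal. The function $1-u$ is finite and nonzero at $t=1$. It has simple zeros at the other $\ell$-th roots of unity and double poles at the other $(r+2)$-th roots of unity. By the residue theorem,
$$\sum_{N<n_0}a_N=\frac12\sum_{\zeta^\ell=1,\ \zeta\ne1}Q(\zeta)^{g-1}-\sum_{\zeta^{r+2}=1,\ \zeta\ne1}Q(\zeta)^{g-1}.$$

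Write $\zeta=e^{2i\theta}$, so that $-\zeta/(1-\zeta)^2=1/(4\sin^2\theta)$.

* If $\zeta^\ell=1$, then $\Pi(\zeta)=-\ell\zeta^{r+1}(1-\zeta)$, so $Q(\zeta)=\ell/(4\sin^2\theta)$. The first term is therefore $v_g(2,\ell)$.
* If $\zeta^{r+2}=1$, then $\Pi(\zeta)=(2r+4)(1-\zeta^{-1})$, so $Q(\zeta)=(r+2)/(2\sin^2\theta)$. The second sum is therefore $w_r$. ∎

Adding (7) to Lemma 3 cancels $w_r$ and proves (4).

## 5. Proofs of Theorems B and C

Let $\mathcal V$ be the space of states of the $(p,p')$ model. Let $\mathcal V^N$ be the subspace where $G_0=\dots=G_{N-1}=0$, or equivalently $P_0=\dots=P_{N-1}=0$. On $\mathcal V^N$ we have $G_N=P_N$, and $(*_N)$ is homogeneous. This gives injections
$$\mathcal V^N/\mathcal V^{N+1}\hookrightarrow A^r_N.\tag{9}$$
By (F2), $\bigcap_N\mathcal V^N=0$. By (6), it follows that $\mathcal V^{rg+1}=0$. This proves the first assertion of Theorem C.

### Proof of Theorem B

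For the $(2,\ell)$ model, (F3) and (4) give $\dim\mathcal V=\sum_Na_N$. Hence every map (9) is an isomorphism.

Let $\mathcal T_N$ be the space of solutions $(P_0,\dots,P_N)$ of $(*_0),\dots,(*_N)$. The truncation map $\mathcal T_N\to\mathcal T_{N-1}$ has kernel $A^r_N$, so $\dim\mathcal T_N\le a_0+\dots+a_N$. The image of $\mathcal V$ in $\mathcal T_N$ is $\mathcal V/\mathcal V^{N+1}$, which has exactly this dimension. So $\mathcal V\to\mathcal T_N$ is onto, proving part 1.

Part 2 was proved in §4. For part 3, (6) gives $\mathcal V^{rg}\cong A^r_{rg}=\mathbb C\,D^r$. By (5), the symmetric tensor corresponding to $D$ is a nonzero multiple of $\det(\omega_a(x_b))^2$. Products of polynomials correspond to symmetrized products of tensors, which gives the stated formula. ∎

### Proof of Theorem C

Let $3\le p<p'$, and put $\ell=2r+3=(p-1)(p'-1)+1$. It suffices to show that
$$v_g(p,p')<v_g(2,\ell).\tag{10}$$
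Indeed, by (F3) and (4), some map (9) then misses an element $P\in A^r_N$. The sequence $(0,\dots,0,P)$ solves $(*_0),\dots,(*_N)$ but extends to no state.

The classical sums
$$\sum_{j=1}^{n-1}\csc^2\frac{\pi j}n=\frac{n^2-1}3,\qquad\sum_{j=1}^{n-1}\csc^4\frac{\pi j}n=\frac{(n^2-1)(n^2+11)}{45}$$
give
$$v_2(p,p')=\frac{pp'(p^2-1)(p'^2-1)}{144},\qquad v_2(2,\ell)=\frac{\ell(\ell^2-1)}{24},\qquad\rho:=\frac{v_3(2,\ell)}{v_2(2,\ell)}=\frac{\ell(\ell^2+11)}{60}.$$

By the Cauchy–Schwarz inequality, $v_{g+1}/v_g$ is nondecreasing in $g$. Hence $v_g(2,\ell)\ge v_2(2,\ell)\rho^{g-2}$. On the other hand,
$$v_g(p,p')\le v_2(p,p')\,\mu^{g-2},\qquad\mu=\frac{pp'}{8\sin^2(\pi/p)\sin^2(\pi/p')}.$$
So it is enough to check that $v_2(p,p')<v_2(2,\ell)$ and $\mu\le\rho$.

For $(p,p')=(3,4)$ these inequalities read $10<14$ and $4\le7$. In all other cases $p\ge3$ and $p'\ge5$, so
$$pp'\le\tfrac{15}8(\ell-1),\qquad(p+1)(p'+1)\le3(\ell-1).$$
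It follows that
$$v_2(p,p')\le\tfrac5{128}(\ell-1)^3<\tfrac1{24}(\ell-1)^3<v_2(2,\ell).$$
Since $n\sin(\pi/n)$ increases with $n$, we have $p^2\sin^2(\pi/p)\ge27/4$ and $p'^2\sin^2(\pi/p')\ge8$. Therefore
$$\mu\le\frac{(pp')^3}{432}<\Big(\frac{15}8\Big)^3\frac{\ell^3}{432}<\frac{\ell^3}{60}<\rho.$$
This proves (10). ∎

## 6. Examples

For the $(2,5)$ model we have $r=1$. A symmetric section vanishing on a diagonal vanishes there to even order. So $A^1_N=H^0(X^{(N)},\omega_{X^{(N)}}^{2})$, where $X^{(N)}$ is the symmetric product. Thus **the number of new parameters in the $N$-point function is the second plurigenus of $X^{(N)}$.**

The substitution $s=t/(1+t+t^2)$ gives $u=s(1+s)$ and $Q=(1+2s)/s$. By (8) and Theorem B,
$$a_N=[s^N]\,(1+2s)^g(1+s)^{g-2-N}\quad(N\le g-2),\qquad a_{g-1}=2^g-1,\qquad a_g=1.$$

| Model | $g$ | $a_0,a_1,\dots,a_{rg}$ | Total |
|---|---|---|---|
| $(2,5)$ | 2 | 1, 3, 1 | 5 |
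| $(2,5)$ | 3 | 1, 6, 7, 1 | 15 |
| $(2,5)$ | 4 | 1, 9, 24, 15, 1 | 50 |
| $(2,5)$ | 5 | 1, 12, 50, 80, 31, 1 | 175 |
| $(2,7)$ | 2 | 1, 3, 6, 3, 1 | 14 |
| $(2,7)$ | 3 | 1, 6, 21, 34, 28, 7, 1 | 98 |

In the first row, the last parameter multiplies $(x_1-x_2)^2dx_1^2dx_2^2/(f(x_1)f(x_2))$ in $G_2$. The final theorem of the arXiv version of [L] asserts that the three-point function fixes this constant, leaving four parameters. By Theorem B it is free, in agreement with the count of five in [L2].
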